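\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Pol}{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal norms by averaging]{Optimal norms in Dirichlet-type spaces by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclicity, Dirichlet-type spaces, optimal polynomial approximants.}

\begin{abstract}
Let $f$ be analytic on the closed unit disk and zero-free in its interior. B\'en\'eteau, Condori, Liaw, Seco, and Sola found the sharp rate at which polynomial multiples of $f$ approach $1$ in the Dirichlet-type spaces $D_\alpha$, $\alpha\le1$. We give a short, self-contained proof of their theorem. The approximants are averages of products of geometric sums, and a single application of the triangle inequality handles all boundary zeros, whatever their positions and multiplicities.
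\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cyclicity and optimal norms}
For real $\alpha$, an analytic function $g(z)=\sum_{k\ge0}\hat g(k)z^k$ on the unit disk $\DD$ belongs to the \emph{Dirichlet-type space} $D_\alpha$ when
\[
\|g\|_\alpha^2=\sum_{k=0}^\infty (k+1)^\alpha|\hat g(k)|^2
\]
is finite. Taking $\alpha=-1$, $0$, and $1$ gives the Bergman, Hardy, and Dirichlet spaces. Write $\Pol_m$ for the polynomials of degree at most $m$. A function $f\in D_\alpha$ is \emph{cyclic} if its \emph{optimal norms}
\[
\dist_{D_\alpha}(1,f\cdot\Pol_m)=\min_{p\in\Pol_m}\|pf-1\|_\alpha
\]
tend to zero as $m\to\infty$.

Brown and Shields \cite{BS84} showed that polynomials without zeros in $\DD$ are cyclic for $\alpha\le1$. B\'en\'eteau, Condori, Liaw, Seco, and Sola \cite{BCLSS15} made this quantitative. Put
\[
\varphi_\alpha(s)=s^{1-\alpha}\quad(\alpha<1),\qquad \varphi_1(s)=\log^+s .
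\]
Their main theorem concerns functions $f$ that are analytic on $\overline\DD$, that is, in a neighborhood of it, and have no zeros in $\DD$. It says that the squared optimal norms are $O(1/\varphi_\alpha(m+1))$, and that this order is exact if $f$ vanishes somewhere on the unit circle $\TT$. See \cite{BC21} for a survey of the subject.

Most of the work lies in the upper bound for polynomials. In \cite{BCLSS15}, simple zeros are treated first, by damping the Taylor coefficients of $1/f$ and proving a cancellation estimate, the Control Lemma. Multiple zeros are then reached by taking powers, which requires a uniform bound in the Wiener algebra and an integral form of the norm. Fricain, Mashreghi, and Seco \cite{FMS14} extended the case of simple zeros to general weights. B\'en\'eteau, Manolaki, and Seco \cite{BMS21} computed optimal approximants through Gram matrices, for simple zeros and for a single multiple zero. Seco and T\'ellez \cite{ST21} obtained the rates in weighted $\ell^p$ spaces for arbitrary multiplicities. They also start from simple zeros and take powers, using the estimates of \cite{BMS21} and a product inequality due to Cheng.

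\subsection{Plan of the paper}
Our proof rests on one observation. The polynomial $\prod_j(1-a_jz)$ divides $\prod_j(1-a_j^kz^k)$ for every $k\ge1$. If all $|a_j|\le 1$, these multiples have constant term $1$ and a bounded number of other terms, of bounded size, whose exponents move with $k$. Averaging over $k$ keeps the constant term and spreads out the rest. There is no separate case of simple zeros, and we need no cancellation estimate, Gram matrix, or product inequality in $D_\alpha$ with the Wiener norm.

In Section \ref{s-average}, we carry out this construction. In Section \ref{s-rate}, we deduce the full theorem, Theorem \ref{t-main}. These two sections use no outside results. Section \ref{s-weights} contains two remarks on other weights.

Several ingredients are borrowed. The products $\prod_j(1-a_j^kz^k)$ are the classical root-powering transforms behind Graeffe's method (see \cite{MZ01}). The averaging weights come from the extremal problem for $1-z$, solved in \cite{BCLSS15,FMS14}. Splitting off a zero-free factor and approximating it by Taylor polynomials follows \cite{BCLSS15}. Our lower bound adapts the Cauchy--Schwarz argument used for polynomials in \cite{FMS14,ST21}. The step we have not found in earlier work is the averaging of root-powering transforms in Proposition \ref{p-average}.

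\section{Construction of approximants by averaging}\label{s-average}

Fix $\alpha\le1$, so that $x^\alpha\le x$ for all $x\ge1$. For $n\ge1$, let
\[
\sigma_n=\sum_{k=1}^n k^{-\alpha}.
\]

\begin{prop}\label{p-average}
Let $q(z)=\prod_{j=1}^d(1-a_jz)$, where $d\ge0$ and $|a_j|\le1$ for all $j$. For $n\ge1$, the polynomial
\[
Q_n(z)=\frac1{\sigma_n}\sum_{k=1}^n k^{-\alpha}
\prod_{j=1}^d\bigl(1+a_jz+\dots+(a_jz)^{k-1}\bigr)
\]
belongs to $\Pol_{dn}$ and satisfies
\[
\|Q_nq-1\|_\alpha^2\le\frac{4^d(d+1)}{\sigma_n}.
\]
\end{prop}

\begin{proof}
The degree bound is clear. For $S\subseteq\{1,\dots,d\}$, write $a_S=\prod_{j\in S}a_j$. Multiplying by $q$ and expanding the products, we get
\[
Q_nq=\frac1{\sigma_n}\sum_{k=1}^n k^{-\alpha}\prod_{j=1}^d(1-a_j^kz^k)
=1+\sum_{S\ne\emptyset}(-1)^{|S|}h_S,
\]
where
\[
h_S(z)=\frac1{\sigma_n}\sum_{k=1}^n k^{-\alpha}a_S^k\,z^{|S|k}.
\]
For $S\neq\emptyset$, the exponents $|S|k$ are distinct, and
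\[
(|S|k+1)^\alpha=k^\alpha(|S|+1/k)^\alpha\le(d+1)k^\alpha .
\]
Since $|a_S|\le1$, it follows that
\[
\|h_S\|_\alpha^2\le\frac{d+1}{\sigma_n^2}\sum_{k=1}^n k^{-2\alpha}k^\alpha=\frac{d+1}{\sigma_n}.
\]
There are fewer than $2^d$ nonempty sets $S$, so the triangle inequality finishes the proof.
\end{proof}

\begin{rem}
The constant depends only on $d$, and not on $\alpha$ or on how close the zeros are to one another. The example $q(z)=(1-z)^2$ shows how the construction differs from taking powers. Let $h(z)=\sigma_n^{-1}\sum_{k=1}^nk^{-\alpha}z^k$. Squaring the multiple $1-h$ of $1-z$ gives $1-2h(z)+h(z)^2$, and one must then estimate the norm of a product. In contrast,
\[
Q_n(z)q(z)=1-2h(z)+h(z^2),
\]
and the norm of $h(z^2)$ can be read off from its coefficients.
\end{rem}

\section{Sharp rates for the optimal norms}\label{s-rate}

To pass from polynomials to analytic functions, we need a standard multiplier estimate. For $v$ analytic on $\overline\DD$, let $T_nv$ be its Taylor polynomial of degree $n$ at the origin, and set
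\[
M(v)=\sum_{j=0}^\infty(j+1)^{1/2}|\hat v(j)|.
\]

\begin{lem}\label{l-mult}
Let $\alpha\le1$ and let $v$ be analytic on $\overline\DD$. Then $M(T_nv)\le M(v)<\infty$, and
\[
\|vg\|_\alpha\le M(v)\|g\|_\alpha\quad\text{for all } g\in D_\alpha .
\]
Moreover, $\|v-T_nv\|_\alpha=O(\rho^n)$ for some $\rho<1$.
\end{lem}

\begin{proof}
Since $1\le(k+j+1)/(k+1)\le j+1$, we have $\|z^jg\|_\alpha\le(j+1)^{1/2}\|g\|_\alpha$. Multiplying by $|\hat v(j)|$ and summing gives the displayed inequality. In particular, $\|v-T_nv\|_\alpha\le M(v-T_nv)$. The remaining claims hold because $\hat v(j)$ decays geometrically.
\end{proof}

We write $A\asymp B$ when $A/B$ lies between two positive constants. By comparison with an integral and by the definition of $\varphi_\alpha$, for each fixed $c\ge1$,
\begin{equation}\label{e-compare}
\sigma_n\asymp\varphi_\alpha(n+1)\asymp\varphi_\alpha\bigl(c(n+1)\bigr),\qquad n\ge1 .
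\end{equation}

\begin{thm}[B\'en\'eteau, Condori, Liaw, Seco, and Sola]\label{t-main}
Let $\alpha\le1$, and let $f$ be analytic on $\overline\DD$ with no zeros in $\DD$. There is a constant $C=C(\alpha,f)$ such that
\[
\dist^2_{D_\alpha}(1,f\cdot\Pol_m)\le\frac{C}{\varphi_\alpha(m+1)},\qquad m\ge1 .
\]
If $f$ has a zero on $\TT$, there is also a constant $\tilde C=\tilde C(\alpha,f)>0$ such that
\[
\dist^2_{D_\alpha}(1,f\cdot\Pol_m)\ge\frac{\tilde C}{\varphi_\alpha(m+1)},\qquad m\ge1 .
\]
\end{thm}

\begin{proof}
Let $\zeta_1,\dots,\zeta_d$ be the zeros of $f$ on $\TT$, repeated according to multiplicity (possibly $d=0$). Put
\[
q(z)=\prod_{j=1}^d(1-\bar\zeta_jz),\qquad v=q/f .
\]
Both $v$ and $1/v$ are analytic on $\overline\DD$, and every polynomial $p$ satisfies
\begin{equation}\label{e-identity}
v\,(pf-1)=pq-v .
\end{equation}
It suffices to prove both bounds for large $m$. Indeed, each optimal norm is at most $1$. It is also positive when $d\ge1$, since every element of the finite-dimensional space $f\cdot\Pol_m$ then vanishes at $\zeta_1$.

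\emph{Upper bound.} Let $m\ge d+1$ and $n=\lfloor m/(d+1)\rfloor$. With $Q_n$ as in Proposition \ref{p-average}, take $p=Q_n\,T_nv$, which lies in $\Pol_m$. Then
\[
pq-v=(Q_nq-1)\,T_nv-(v-T_nv),
\]
so \eqref{e-identity} and Lemma \ref{l-mult} give
\[
\|pf-1\|_\alpha\le M(1/v)\Bigl(M(v)\,\|Q_nq-1\|_\alpha+\|v-T_nv\|_\alpha\Bigr).
\]
The first norm on the right is $O(\sigma_n^{-1/2})$ by Proposition \ref{p-average}. So is the second, because it decays geometrically while $\sigma_n$ grows at most polynomially. Finally, $n+1\le m+1\le(d+1)(n+1)$, so $\sigma_n\asymp\varphi_\alpha(m+1)$ by \eqref{e-compare}.

\emph{Lower bound.} Suppose $d\ge1$, and let $N=m+d$. Given $p\in\Pol_m$, put $g=v-pq$. Since $pq$ has degree at most $N$ and vanishes at $\zeta_1$, we have $(T_Ng)(\zeta_1)=(T_Nv)(\zeta_1)$. The Cauchy--Schwarz inequality, \eqref{e-identity}, and Lemma \ref{l-mult} now yield
\[
|(T_Nv)(\zeta_1)|^2\le\Bigl(\sum_{k=0}^N|\hat g(k)|\Bigr)^2
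\le\sigma_{N+1}\|g\|_\alpha^2
\le\sigma_{N+1}M(v)^2\,\|pf-1\|_\alpha^2 .
\]
The left side does not depend on $p$, and it tends to $|v(\zeta_1)|^2>0$ as $m\to\infty$. Since $\sigma_{N+1}\asymp\varphi_\alpha(m+1)$ by \eqref{e-compare}, the proof is complete.
\end{proof}

\section{Remarks on other weights}\label{s-weights}

Consider the norm $\|g\|_\omega^2=\sum_{k\ge0}\omega_k|\hat g(k)|^2$ given by a positive sequence $\omega$, and now let $\sigma_n=\sum_{k=1}^n1/\omega_k$. For weights with $\omega_{k+1}/\omega_k\to1$, the bound $O(1/\sigma_m)$ for the squared optimal norms is given in \cite[Section 4]{FMS14} when the boundary zeros are simple. The case of multiple zeros is raised there as a question.

\begin{rem}
Assume the doubling condition used in \cite{ST21}:
\[
K^{-1}\le\omega_l/\omega_k\le K\quad\text{whenever } 0\le k\le l\le2k+1 .
\]
By iteration, $K^{-r}\le\omega_l/\omega_k\le K^r$ whenever $k+1\le l+1\le2^r(k+1)$. This has three consequences.
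\begin{itemize}
\item For $1\le s\le d$, we have $\omega_{sk}\le C(K,d)\,\omega_k$. Thus Proposition \ref{p-average} holds, with another constant, when $1/\omega_k$ replaces $k^{-\alpha}$ in $Q_n$.
\item The norm of multiplication by $z^j$ is $O((j+1)^A)$ for some $A$. Thus Lemma \ref{l-mult} holds with a multiple of $(j+1)^A$ in the definition of $M$.
\item Comparing $\omega_l$ with $\omega_{\lfloor l/2\rfloor}$ gives $\sigma_{2n+1}\le(1+2K)\sigma_n$. This takes the place of \eqref{e-compare} and shows that $\sigma_n$ grows at most polynomially.
\end{itemize}
Also, $\sum_{k=0}^N1/\omega_k\le(1+K)\sigma_N$. The proof of Theorem \ref{t-main} therefore gives both bounds, for all multiplicities, with $\sigma_m$ in place of $\varphi_\alpha(m+1)$.
\end{rem}

\begin{rem}
The condition $\omega_{k+1}/\omega_k\to1$ alone is not enough. Take $\omega_k=e^{-\sqrt k}$, $f(z)=(1-z)^2$, and $N=m+2$. If $p\in\Pol_m$ and $g=1-pf$, then
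\[
\sum_{k=0}^N(1-k/N)\hat g(k)=g(1)-g'(1)/N=1,
\]
and so
\[
\|g\|_\omega^{-2}\le\sum_{k=0}^N(1-k/N)^2e^{\sqrt k}.
\]
For fixed $0<\varepsilon<1$, the terms with $k\le(1-\varepsilon)N$ contribute $o(e^{\sqrt N})$, and the others contribute at most $\varepsilon^2\sigma_N$. Since $e^{\sqrt N}\le\sigma_N\asymp\sigma_m$, the sum is $o(\sigma_m)$. Hence the squared optimal norms of $f$ are not $O(1/\sigma_m)$.
\end{rem}

\end{document}
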